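\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Db}{\overline{\mathfrak{D}}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title{A Brill--Noether divisor that is big}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Brill--Noether divisors need not be extremal in the effective cone of $\Mb_g$: the divisor of $11$-gonal curves lies in the interior of the effective cone of $\Mb_{21}$. The proof rests on lower bounds for all boundary coefficients of the divisor of genus $21$ curves that lie on a quadric under a $g^6_{24}$. As a consequence, every complete curve through a general point of $\Mb_{21}$ meets the closure of the $11$-gonal locus.
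\end{abstract}
\maketitle

\section{Introduction}

When the Brill--Noether number $\rho(g,r,d)$ equals $-1$, the complex curves of genus $g$ carrying a $g^r_d$ form a divisor $\Mb^r_{g,d}$ in $\Mb_g$. By Harris, Mumford and Eisenbud \cite{HM}, \cite{EH2}, its class is a positive multiple of
\[
B_g=(g+3)\lambda-\frac{g+1}{6}\delta_0-\sum_{i=1}^{\lfloor g/2\rfloor}i(g-i)\delta_i .
\]
These divisors were long expected to lie on the edge of the effective cone. They do span extremal rays in several low genera, the first example being the hyperelliptic divisor in $\Mb_3$. Harris and Morrison \cite{HMo} conjectured that no effective divisor has smaller slope than $B_g$. This was disproved by Farkas and Popa \cite{FP}. Further counterexamples were found by Khosla \cite{Kh}, by Farkas \cite{Fa1}, \cite{Fa2}, and by Farkas, Jensen and Payne \cite{FJP}. Recently Bakker and Grushevsky \cite{BG} showed that the minimal slope tends to zero with the genus. We refer to \cite{CFM} for a survey of the earlier work.

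These counterexamples do not decide whether the Brill--Noether divisors are extremal, and to our knowledge this question has remained open. The difficulty lies in the coefficients $i(g-i)$, which grow quadratically. To bound the slope of a divisor $a\lambda-\sum b_i\delta_i$ it is enough to know $a/b_0$ and the inequalities $b_i\geq b_0$. To compare the divisor with $B_g$ one needs far stronger bounds on $b_i$, and the general inequalities of \cite{FP} are too weak for this.

In this paper we obtain such bounds in genus $21$ and answer the question in the negative. A general curve of genus $21$ has finitely many linear series $g^6_{24}$. Their number is $N=1385670$, the number of standard Young tableaux on a $7\times 3$ rectangle. For each of them, both sides of the multiplication map
\begin{equation}\label{mult}
\sym^2H^0(C,L)\longrightarrow H^0(C,L^{\otimes 2})
\end{equation}
have dimension $28$. For a general pair $(C,L)$ this map is an isomorphism (\cite{Kh}, \cite{Fa1}; see \cite{JP} for the maximal rank theorem for quadrics in general). Pushing forward the zero divisor of its determinant gives an effective divisor $\mathfrak D$ on $\M_{21}$. Khosla and Farkas showed that its class has slope $2459/377$.

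In section 2 we bound the remaining coefficients of its closure.

\begin{thm}\label{class}
We have
\[
[\Db]=\frac{N}{95}\Big(2459\lambda-\sum_{i=0}^{10}b_i\delta_i\Big),
\]
where $b_i\geq c_i$ for the following numbers $c_i$:
\[
\begin{array}{|c|c|c|c|c|c|c|c|c|c|c|c|}
\hline
i&0&1&2&3&4&5&6&7&8&9&10\\ \hline
c_i&377&2065&3933&5604&7078&8355&9340&10128&10719&11113&11310\\ \hline
\end{array}
\]
\end{thm}

For comparison, the inequality $b_i\geq(6i+18)b_0-(i+1)a$ of \cite{FP} gives only $b_9\geq 2554$.

Twisting by components of a reducible fibre in order to study a multiplication map goes back to Eisenbud and Harris \cite{EH0}, \cite{EH1}. It has been used for boundary coefficients of maximal rank divisors in \cite{FP}, \cite{Fa1} and \cite{Ka}. Here we apply it to each of the $N$ limit linear series on a general curve in $\Delta_i$. The resulting bound depends on the series only through the content of a Young diagram, so that its sum over all series is given by a character of the symmetric group.

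In section 3 we deduce the main result.

\begin{thm}\label{big}
The Brill--Noether divisor $\Mb^1_{21,11}$ is big. In particular it has Iitaka dimension $60$, and it does not span an extremal ray of the effective or of the pseudo-effective cone of $\Mb_{21}$.
\end{thm}

\begin{cor}\label{curves}
There is a dense open subset of $\Mb_{21}$ such that every complete irreducible curve meeting it also meets $\Mb^1_{21,11}$.
\end{cor}

The corresponding statement fails in genus $11$, where pencils on $K3$ surfaces pass through a general point of moduli and avoid the Brill--Noether divisors. Our results concern genus $21$ only. We do not determine the set of all genera in which $B_g$ is big.

Throughout, divisor classes are taken on the moduli stacks with rational coefficients, and $x_+=\max(x,0)$.

\section{The boundary coefficients of $\Db$}

It is convenient to work on $\Mb_{21,1}$, where the marked point singles out one aspect of a limit linear series. For $1\leq i\leq 20$, let $E_i\subseteq\Mb_{21,1}$ be the boundary divisor whose general member has an \emph{unmarked} component of genus $i$, and let $\epsilon_i$ be its class. The class $\delta_i$ on $\Mb_{21}$ pulls back to $\epsilon_i+\epsilon_{21-i}$.

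Let $\eta:\mathcal G\to\mathcal U$ be the stack of limit linear series $g^6_{24}$ over an open substack $\mathcal U\subseteq\Mb_{21,1}$ of curves with at most one node. We are free to remove closed subsets of codimension two from $\mathcal U$. We first describe $\eta$ over the general point of each divisor.

Let $Y\cup_pT$ be a general member of $E_i$, where $T$ is the unmarked component. Given a limit $g^6_{24}$ on it, let $a_0<\dots<a_6$ be the vanishing sequence at $p$ of the $Y$-aspect. We call
\[
\nu=(\nu_0\geq\dots\geq\nu_6),\qquad \nu_j=i+j-a_j,
\]
the \emph{type} of the series. For a partition $\nu$ with at most $7$ rows and $3$ columns, let $\nu^c=(3-\nu_6,\dots,3-\nu_0)$. We write $f^\nu$ for the number of standard Young tableaux of shape $\nu$.

\begin{lem}\label{cover}
One can choose $\mathcal U$, with complement of codimension at least two, so that the following hold.
\begin{enumerate}
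\item The map $\eta$ is finite of degree $N$ and $\mathcal G$ is irreducible. All series on irreducible curves in $\mathcal U$ are given by line bundles.
\item Every limit $g^6_{24}$ on a general member of $E_i$ is refined. Its type is a partition of $i$ with at most $7$ rows and $3$ columns, and exactly $f^\nu f^{\nu^c}$ series have type $\nu$. The map $\eta$ is \'etale over the general point of $E_i$.
\end{enumerate}
\end{lem}

\begin{proof}
These facts are standard, and we recall the arguments. A $g^r_d$ with vanishing sequence $(a_j)$ on a general pointed curve of genus $h$ satisfies
\[
\sum_j(a_j-j+h-d+r)_+\leq h,
\]
see \cite{EH2}. Apply this to both aspects of a limit series. Since the $T$-aspect has vanishing orders at least $24-a_j$, we get
\[
\sum_j(3-\nu_j)_+\leq 21-i,\qquad \sum_j(\nu_j)_+\leq i.
\]
The two left hand sides add up to at least $21$. Hence equality holds in both, $0\leq\nu_j\leq3$, and the series is refined.

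The schemes of possible aspects on $T$ and on $Y$ are finite and reduced \cite{COP}. They consist of $f^\nu$ and $f^{\nu^c}$ points, by the pointed Castelnuovo formula \cite{FT}. Cutting a standard tableau on the rectangle after its $i$-th entry shows that
\begin{equation}\label{count}
\sum_{|\nu|=i}f^\nu f^{\nu^c}=N.
\end{equation}
All these series smooth by \cite{EH1}, which gives (2).

On a smooth curve a $g^6_{24}$ is residual to a $g^2_{16}$. If the moving part of this net is not birational, the curve has gonality at most $8$ or covers a curve of positive genus. If the moving part is birational of degree $e$, the curve depends on at most $3e+12$ moduli. So, away from a subset of codimension at least two in $\M_{21}$, every $g^2_{16}$ is birational and base point free, and therefore complete. By the irreducibility of the Severi variety \cite{Ha}, these nets form an irreducible family of dimension $60$. This family is generically finite over $\M_{21}$, hence finite outside codimension two.

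Finally, a general irreducible one-nodal curve satisfies the Brill--Noether theorem. A series on it that is not locally free would give a $g^6_{23}$ on a general curve of genus $20$, and $\rho(20,6,23)=-1$. Every component of $\mathcal G$ has dimension at least $\dim\mathcal U$, so no component lies over the boundary. This gives (1).
\end{proof}

Let $\pi:\mathcal C\to\mathcal G$ be the universal curve. Let $\mathcal L$ be the universal line bundle that has degree $24$ on the marked component, has degree $0$ on the other component, and is trivial along the marked section. Let $\mathcal V\subseteq\pi_*\mathcal L$ be the rank $7$ bundle of aspects on the marked component. We set
\[
\alpha=\pi_*\big(c_1(\mathcal L)^2\big),\qquad
\beta=\pi_*\big(c_1(\mathcal L)c_1(\omega_\pi)\big),\qquad
\gamma=c_1(\mathcal V).
\]
Khosla computed the push-forwards of these classes whenever $\rho=0$. For $(g,r,d)=(21,6,24)$ his formulas read as follows.

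\begin{thm}[Khosla \cite{Kh}]\label{khosla}
On $\Mb_{21,1}$ we have
\begin{align*}
\tfrac{95}{N}\,\eta_*\alpha&=-2100\lambda+343\delta_0-2736\psi+\sum_{i=1}^{20}36\,i(55+i)\,\epsilon_i,\\
\tfrac{95}{N}\,\eta_*\beta&=684\lambda-57\delta_0-2280\psi+\sum_{i=1}^{20}228\,i(i-1)\,\epsilon_i,\\
\tfrac{95}{N}\,\eta_*\gamma&=-906\lambda+140\delta_0-399\psi+\sum_{i=1}^{20}3\,i(269-11i)\,\epsilon_i.
\end{align*}
\end{thm}

The determinant of (\ref{mult}) is a non-zero rational section $\Phi$ of the line bundle
\[
\mathcal Q=\det R\pi_*(\mathcal L^{\otimes2})\otimes(\det\sym^2\mathcal V)^{-1}
\]
on $\mathcal G$. It is regular over irreducible curves, since a line bundle of degree $48$ on such a curve is non-special. Over the divisors $E_i$ it may have poles. Grothendieck--Riemann--Roch gives $c_1(\mathcal Q)=2\alpha-\beta+\lambda-8\gamma$. By Theorem \ref{khosla},
\begin{equation}\label{virtual}
\eta_*c_1(\mathcal Q)=\frac N{95}\Big(2459\lambda-377\delta_0-\sum_{i=1}^{20}108\,i(21-i)\,\epsilon_i\Big).
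\end{equation}

We now bound the order of $\Phi$ at the boundary. For a type $\nu$ with $|\nu|=i$, put $x_j=j-\nu_j=a_j-i$. For $\tau\in\{2,3\}$, define
\[
F_\tau(\nu)=\frac{(2i+\tau)(\tau+1)}2-\sum_{0\leq j\leq k\leq 6}(\tau-x_j-x_k)_+ .
\]

\begin{lem}\label{order}
Along a component of $\eta^{-1}(E_i)$ whose general point has type $\nu$, we have $\ord\Phi\geq F_\tau(\nu)$ for $\tau=2,3$.
\end{lem}

\begin{proof}
Let $R=\mathbb C[[t]]$ and take a general arc $\operatorname{Spec}R\to\mathcal G$ transverse to the component. Since $\eta$ is \'etale there, the induced family $X\to\operatorname{Spec}R$ has regular total space. Its special fibre is $Y\cup_pT$. The bundle $\mathcal V$ restricts to the free module $V=H^0(X,\mathcal L)$, and the $T$-aspect is given by
\[
V'=H^0\big(X,\mathcal L(-24T)\big),\qquad t^{24}V\subseteq V'\subseteq V.
\]

As in \cite{EH1}, we choose a basis $s_0,\dots,s_6$ of $V$ and integers $0\leq n_0\leq\dots\leq n_6\leq24$ such that the sections $t^{24-n_j}s_j$ form a basis of $V'$. Then $s_j$ vanishes along $T$ to order at least $n_j$. So $s_j|_Y$ vanishes at $p$ to order at least $n_j$, and $a_j\geq n_j$. In the same way, $t^{24-n_j}s_j$ gives a section of the $T$-aspect vanishing at $p$ to order at least $24-n_j$. The series is refined, so this yields $24-a_j\geq24-n_j$. Therefore $n_j=a_j$.

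Let $\mathcal N_m=\mathcal L^{\otimes2}(-mT)$ and $\sigma=2i+\tau$. The line bundle $\mathcal N_\sigma$ has degree $2i+\tau$ on $T$ and degree $2(21-i)+6-\tau$ on $Y$. Both $\mathcal N_\sigma|_T(-p)$ and $\mathcal N_\sigma|_Y$ are non-special for degree reasons. Hence $\mathcal N_\sigma$ has no $H^1$ on the special fibre, and
\[
\det R\Gamma(X,\mathcal N_\sigma)=\textstyle\bigwedge^{28}H^0(X,\mathcal N_\sigma).
\]
By the previous paragraph,
\[
t^{(\sigma-a_j-a_k)_+}\,s_js_k\in H^0(X,\mathcal N_\sigma),
\]
and $\sigma-a_j-a_k=\tau-x_j-x_k$. Taking the wedge product over all $j\leq k$, we obtain
\begin{equation}\label{wedge}
\bigwedge_{j\leq k}s_js_k\ \in\ t^{-\sum_{j\leq k}(\tau-x_j-x_k)_+}\det R\Gamma(X,\mathcal N_\sigma).
\end{equation}

It remains to compare $\mathcal N_\sigma$ with $\mathcal N_0$. In the exact sequence
\[
0\to\mathcal N_{m+1}\to\mathcal N_m\to\mathcal N_m|_T\to0
\]
the last term has Euler characteristic $m+1-i$. As lattices in the determinant of cohomology of the generic fibre, we thus have
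\[
\det R\Gamma(X,\mathcal N_\sigma)=t^{e}\det R\Gamma(X,\mathcal N_0),\qquad
e=\sum_{m=0}^{\sigma-1}(m+1-i)=\frac{(2i+\tau)(\tau+1)}2 .
\]
Together with (\ref{wedge}), this proves the lemma.
\end{proof}

Recall that the \emph{content} $c(\nu)$ of a partition is the sum, over the boxes of its diagram, of the column index minus the row index.

\begin{lem}\label{comb}
Let $\nu$ be a partition of $i\leq10$ with at most $7$ rows and $3$ columns. Then
\[
\max\big(F_2(\nu),F_3(\nu)\big)\geq-i-c(\nu)-(i-5)_+ .
\]
\end{lem}

\begin{proof}
Let $7\geq\mu_1\geq\mu_2\geq\mu_3\geq0$ be the column lengths of $\nu$, and put $h_k=\mu_k-k$. The set $I=\{-3,-2,\dots,6\}$ is the disjoint union of $\{x_0,\dots,x_6\}$ and $\{h_1,h_2,h_3\}$, see \cite[I.(1.7)]{Ma}. Since $c(\nu)=\sum_k\big((k-1)\mu_k-\binom{\mu_k}2\big)$, we have
\begin{equation}\label{moments}
\sum_kh_k=i-6,\qquad\sum_kh_k^2=14-i-2c(\nu).
\end{equation}

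By inclusion and exclusion,
\[
\sum_{j\leq k}(\tau-x_j-x_k)_+
=\sum_{\substack{x,y\in I\\ x\leq y}}(\tau-x-y)_+
-\sum_{k}\sum_{x\in I}(\tau-h_k-x)_+
+\sum_{k<l}(\tau-h_k-h_l)_+ .
\]
The first sum on the right is $70$ for $\tau=2$ and $95$ for $\tau=3$. In the second, the number $\tau+3-h_k$ lies between $-1$ and $9$, so
\[
\sum_{x\in I}(\tau-h_k-x)_+=\frac{(\tau+3-h_k)(\tau+4-h_k)}2 .
\]
The third sum equals $3\tau-2(i-6)+\sum_{k<l}(h_k+h_l-\tau)_+$. Substituting (\ref{moments}), we find for $\tau=2,3$ that
\begin{equation}\label{closed}
F_\tau(\nu)=-i-c(\nu)-(\tau-2)-\sum_{k<l}(h_k+h_l-\tau)_+ .
\end{equation}
Here
\[
h_1+h_2=i-\mu_3-3,\qquad h_1+h_3=i-\mu_2-4,\qquad h_2+h_3=\mu_2+\mu_3-5\leq1,
\]
where the last inequality uses $i\leq10$.

If $i\leq5$, we take $\tau=2$, and the sum in (\ref{closed}) vanishes. If $6\leq i\leq10$, we take $\tau=3$, and we must check that
\[
(i-\mu_3-6)_++(i-\mu_2-7)_+\leq i-6 .
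\]
This is clear if one of the two terms is zero. Otherwise the left hand side equals $i-13+\mu_1$, which is at most $i-6$.
\end{proof}

\begin{lem}\label{average}
Summing over the partitions of $i$ with at most $7$ rows and $3$ columns, we have
\[
\sum_\nu f^\nu f^{\nu^c}c(\nu)=-\frac{i(i-1)}{10}\,N .
\]
\end{lem}

\begin{proof}
The sum of all transpositions in a symmetric group acts on the irreducible representation of shape $\nu$ as the scalar $c(\nu)$, see \cite[I.7, Example 7]{Ma}. Let $W$ be the representation of $S_{21}$ given by the rectangle with $7$ rows and $3$ columns. It has dimension $N$, and the rectangle has content $-42$. Hence each of the $210$ transpositions has trace $-42N/210=-N/5$ on $W$.

By the branching rule, the restriction of $W$ to $S_i$ contains the representation of shape $\nu$ with multiplicity $f^{\nu^c}$. The left hand side of the claimed identity is therefore the trace on $W$ of the sum of the $\binom i2$ transpositions of $S_i$. This trace is $-\binom i2N/5$.
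\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
Over smooth curves, the vanishing of $\Phi$ does not depend on the marked point. If $u:\Mb_{21,1}\to\Mb_{21}$ is the forgetful map, we can therefore write
\[
\eta_*c_1(\mathcal Q)=[\eta_*\operatorname{div}\Phi]=u^*[\Db]+m_0\delta_0+\sum_{i=1}^{20}m_i\epsilon_i .
\]
Here $m_0\geq0$. For $i\geq1$, the number $m_i$ is the sum of the orders of $\Phi$ at the $N$ points lying over a general point of $E_i$. For $1\leq i\leq10$, Lemmas \ref{cover}, \ref{order}, \ref{comb} and \ref{average}, together with (\ref{count}), give
\[
m_i\geq\sum_{|\nu|=i}f^\nu f^{\nu^c}\big(-i-c(\nu)-(i-5)_+\big)
=N\Big(-i+\frac{i(i-1)}{10}-(i-5)_+\Big).
\]
We now compare coefficients with (\ref{virtual}). The coefficient of $\lambda$ in $[\Db]$ is $2459N/95$, we have $b_0\geq377$, and for $1\leq i\leq 10$
\begin{equation}\label{ci}
b_i\geq108\,i(21-i)+95\Big(-i+\frac{i(i-1)}{10}-(i-5)_+\Big).
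\end{equation}
The right hand side of (\ref{ci}) is the number $c_i$ in the table.
\end{proof}

\begin{rem}
As a check, note that $2459-12c_0+c_1=0$ and $2459=5c_1-2c_2$. These are the two relations coming from tails of genus one and two. They are also satisfied by the classes $B_g$ \cite{EH2} and by the $K3$ divisor in genus $10$ \cite{FP}.
\end{rem}

\section{Bigness of $\Mb^1_{21,11}$}

The Hodge class $\lambda$ is big, being the pull-back of an ample class under the birational morphism from $\Mb_g$ to the Satake compactification of $\M_g$. So it suffices to write a positive multiple of $B_{21}$ as the sum of an effective class and a positive multiple of $\lambda$.

\begin{proof}[Proof of Theorem \ref{big}]
By Theorem \ref{class}, the class
\[
D=2459\lambda-\sum_{i=0}^{10}c_i\delta_i
\]
is effective. We write
\[
B_{21}=24\lambda-\Sigma,\qquad\Sigma=\frac{11}3\delta_0+\sum_{i=1}^{10}i(21-i)\delta_i .
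\]
For $1\leq i\leq10$, the formula for $c_i$ in (\ref{ci}) gives
\[
24c_i-2459\,i(21-i)=95\big(i^2+3i-24(i-5)_+\big).
\]
Also $24\cdot377-2459\cdot\frac{11}3=\frac{95}3$. Therefore $2459B_{21}=24D+95P$, where
\[
P=\tfrac13\delta_0+4\delta_1+10\delta_2+18\delta_3+28\delta_4+40\delta_5+30\delta_6+22\delta_7+16\delta_8+12\delta_9+10\delta_{10}.
\]
Every coefficient of $11P-\Sigma$ is non-negative. Using $\Sigma=24\lambda-B_{21}$, we obtain
\[
\Big(2459+\frac{95}{11}\Big)B_{21}=\frac{2280}{11}\,\lambda+24D+\frac{95}{11}\,(11P-\Sigma).
\]
Thus $B_{21}$ is big, and so is its positive multiple $[\Mb^1_{21,11}]$.

Big classes form the interior of the pseudo-effective cone, and this interior consists of effective classes. Since $\Mb_{21}$ has Picard number $12$, a big class does not span an extremal ray of either cone.
\end{proof}

\begin{proof}[Proof of Corollary \ref{curves}]
By Theorem \ref{big} and Kodaira's lemma, we can write $[\Mb^1_{21,11}]=A+[Z]$, with $A$ ample and $Z$ an effective $\mathbb Q$-divisor. If $\Gamma$ is a complete irreducible curve not contained in the support of $Z$, then
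\[
\Gamma\cdot\Mb^1_{21,11}\geq\Gamma\cdot A>0 .
\]
So the complement of the support of $Z$ has the required property.
\end{proof}

\end{document}
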